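\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{tho}{Theorem}[section]
\newtheorem{lem}[tho]{Lemma}
\newtheorem{pro}[tho]{Proposition}
\newtheorem{cor}[tho]{Corollary}
\newtheorem{hyp}[tho]{Assumption}
\newtheorem{rem}[tho]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Convergence in density with discrete noise]{Convergence in Density of Langevin Schemes Driven by Coin Tosses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study discretizations of the kinetic and overdamped Langevin equations in which the Gaussian increments are replaced by arbitrary symmetric sub-Gaussian variables, for example by random signs. The transition probabilities may then be purely atomic. We assume that the force is dissipative, has bounded derivatives, and satisfies a H\"ormander condition on all jets. We prove that for every sufficiently small stepsize the scheme has a unique invariant measure and that this measure has a continuous density. The density converges uniformly to the Gibbs density with order one. The result holds in every dimension and for every friction, with no condition on Lyapunov exponents and no exceptional stepsizes. For one degree of freedom the H\"ormander condition holds for all analytic potentials in our class except the quadratic ones. For those, the invariant measure of the Euler scheme with random signs is a Bernoulli convolution.
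\end{abstract}

\maketitle

\section{Introduction}

Densities of numerical solutions of stochastic differential equations are usually studied by Malliavin calculus. Under H\"ormander's condition, Bally and Talay \cite{BT} and Hu and Watanabe \cite{HW} proved convergence in density after adding a small independent perturbation to the numerical solution. Cui, Hong and Sheng \cite{CHS} needed no perturbation for their splitting scheme for the Langevin equation: at a fixed time, the numerical solution has a smooth density, which converges with order one. Bally and Rey \cite{BR} allow non-Gaussian increments whose law has an absolutely continuous component.

In all these works the regularity comes from the increments. Weak schemes, however, are often run with two-point or three-point increments. Long-time averages of smooth observables are still approximated well \cite{TT,MST}, but there is no integration by parts, and the law of the scheme started from a point is atomic at all times. The two questions raised in \cite{CHS} then become questions about equilibrium.

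\smallskip
\textit{{\rm(i)} Can the invariant measure of a scheme with discrete noise be shown to have a density?}

\textit{{\rm(ii)} If so, does this density converge pointwise to the exact one, and at what rate?}
\smallskip

We consider the kinetic and the overdamped Langevin equations
\begin{gather}
\ud P=-\nabla F(Q)\ud t-\gamma P\ud t+\sqrt{2\gamma}\ud W,\qquad \ud Q=P\ud t,\label{kin}\\
\ud Q=-\nabla F(Q)\ud t+\sqrt2\ud W,\label{over}
\end{gather}
where $F:\R^m\to\R$ and $\gamma>0$. We write both as $\ud X=b(X)\ud t+\sigma\ud W$ on $\R^d$, with $d=2m$ or $d=m$. The Gibbs density $\pi$ is proportional to $e^{-|p|^2/2-F(q)}$ or to $e^{-F(q)}$. The schemes have the form
\begin{equation}\label{scheme}
X_{k+1}=X_k+h\,b_h(X_k)+\sqrt h\,\sigma_h\xi_{k+1},
\end{equation}
where the $\xi_k$ are i.i.d., for instance uniform on $\{-1,1\}^m$. The main examples are the Euler scheme for \eqref{over} and the following splitting scheme for \eqref{kin}:
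\begin{equation}\label{verlet}
\left\{
\begin{aligned}
&\bar P_k=P_k-\tfrac h2\nabla F(Q_k),\qquad Q_{k+1}=Q_k+h\bar P_k,\\
&P_{k+1}=e^{-\gamma h}\big(\bar P_k-\tfrac h2\nabla F(Q_{k+1})\big)+\sqrt{1-e^{-2\gamma h}}\,\xi_{k+1}.
\end{aligned}\right.
\end{equation}

Question (i) contains a classical problem. For $F(q)=q^2/2$, the invariant measure of the Euler scheme with random signs is a rescaled Bernoulli convolution with parameter $1-h$. Bernoulli convolutions are singular for some parameters in $(1/2,1)$ \cite{Er}. They are absolutely continuous for almost all of them \cite{So,Sh} and for certain algebraic parameters near one \cite{Va}. As far as we know, it is still open whether they are absolutely continuous for \emph{all} parameters near one. Our first theorem settles the corresponding problem for nonlinear forces.

\begin{tho}\label{T1}
Let Assumptions \ref{A1}--\ref{A3} hold. There is $h_0>0$ such that for every $h\in(0,h_0]$ the scheme \eqref{scheme} has exactly one invariant probability measure, and this measure has a continuous density $\pi_h$.
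\end{tho}

Assumption \ref{A3} expresses the nonlinearity. In Section \ref{S7} we verify it for every non-quadratic analytic $F$ when $m=1$. In every dimension, we verify it for a quadratic form plus any nonzero integrable analytic function, however small.

The earlier results known to us on absolute continuity for finitely many random maps are of three kinds. Transversality methods treat almost every parameter in a family \cite{So,SSU}. Explicit examples rely on algebraic or Diophantine separation \cite{Bo,BISG,Va,KK}. Results for general random diffeomorphisms concern expanding systems that are volume preserving or nearly so, or measures invariant under each map \cite{BLOR,BZ,BEFR}. Theorem \ref{T1} needs none of these hypotheses, and it includes uniformly contracting systems.

Our answer to question (ii) is that discrete noise costs nothing in the order of convergence, even in the supremum norm and uniformly in time.

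\begin{tho}\label{T2}
Let Assumptions \ref{A1}--\ref{A3} hold. For $h\in(0,h_0]$,
\[
\sup_{y\in\R^d}e^{|y|}\,|\pi_h(y)-\pi(y)|\le Ch .
\]
Moreover, let $X_0$ and $X(0)$ have the same density $p_0\in C_c^\infty$, and let $p^h_k$ and $p_t$ be the densities of $X_k$ and $X(t)$. Then $p_k^h\to\pi_h$ uniformly as $k\to\infty$, and
\[
\sup_{k\ge0}\,\sup_{y\in\R^d}e^{|y|}\,|p^h_k(y)-p_{kh}(y)|\le C(p_0)\,h .
\]
\end{tho}

\begin{cor}
Let $F:\R\to\R$ be analytic, not quadratic, and satisfy Assumption \ref{A1}; an example is $F(q)=q^2/2+\epsilon\cos q$ with $\epsilon\ne0$. For every small $h$, the two maps $q\mapsto q-hF'(q)\pm\sqrt{2h}$, chosen with equal probabilities, have a unique stationary measure. It has a continuous density, at uniform distance $O(h)$ from $e^{-F}/\int e^{-F}$.
\end{cor}

Unlike \cite{CHS}, we assume that $\nabla^2F$ is bounded. We also require the Hamiltonian substep to be symplectic, which excludes the averaged vector field method used there. We obtain no bounds on derivatives of $\pi_h$, and $h_0$ is not explicit.

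The main new ingredient is Proposition \ref{npoint}, on $n$ particles driven by the same noise. The central limit theorem compares the scheme with the diffusion only up to a small smooth diffeomorphism. On a tight cluster of $n$ points, such a diffeomorphism is almost a polynomial of fixed degree, so it has few degrees of freedom compared with $n$. For large $n$ the comparison therefore carries information at exponentially small scales. From this we deduce that the law of one particle has almost full dimension at scale $e^{-Dt}$ after a time of order $t$, with $D$ as large as we wish. A velocity averaging estimate \cite{GLPS} turns almost full dimension into decay of high frequencies, and an induction on scales completes the argument.

The passage from high dimension to Fourier decay follows the general strategy of Bourgain and Gamburd \cite{BG}. Our hypoelliptic estimate, which is uniform near collisions of particles, adapts ideas from the theory of finitely generated modules of vector fields \cite{KS,AS,St}.

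Section \ref{S2} states the assumptions. Section \ref{S3} collects properties of the exact and numerical flows. Section \ref{S4} treats the $n$-point motion, and Section \ref{S5} proves the smoothing estimates. The two theorems are proved in Section \ref{S6}. Section \ref{S7} gives examples.

\section{Preliminaries}\label{S2}

Constants $C,c>0$ never depend on $h$ or on time, unless this is indicated. We write $|E|$ for Lebesgue measure. An $\varepsilon$-cube is a half-open cube of the standard grid of mesh $\varepsilon$. In the kinetic case, $\omega=\sum_i\mathrm dp_i\wedge\mathrm dq_i$.

\subsection{Main assumptions}

\begin{hyp}\label{A1}
$F$ is smooth, each of its derivatives of order at least two is bounded, and $\langle\nabla F(q),q\rangle\ge c|q|^2-C$.
\end{hyp}

\begin{hyp}\label{A2}
The $\xi_k$ are i.i.d., symmetric and sub-Gaussian, with identity covariance. Moreover $|\sigma_h-\sigma|\le Ch$ and
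\[
|\partial^\alpha(b_h-b)(x)|\le C_\alpha h(1+|x|)\quad(|\alpha|\ge0),\qquad |\partial^\alpha b_h|\le C_\alpha\quad(|\alpha|\ge1).
\]
In the kinetic case, $\Psi_h=\id+hb_h$ satisfies $\Psi_h^*\omega=e^{-\gamma h}\omega$.
\end{hyp}

The Euler scheme for \eqref{over} and the scheme \eqref{verlet} satisfy the conditions on $b_h$ and $\sigma_h$.

Let $\mathfrak g$ be the smallest Lie algebra of vector fields that contains the columns $\sigma_1,\dots,\sigma_m$ of $\sigma$ and is stable under $[b,\cdot]$. In the overdamped case put $\mathfrak h=\mathfrak g$. In the kinetic case the elements of $\mathfrak g$ are Hamiltonian: if $X$ has Hamiltonian $u$, then $[b,X]$ has Hamiltonian $bu+\gamma u$, where $bu=b\cdot\nabla u$. We then let $\mathfrak h$ be the space of all their Hamiltonians.

\begin{hyp}\label{A3}
Any prescribed Taylor polynomials at finitely many distinct points of $\R^d$ are attained by some element of $\mathfrak h$.
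\end{hyp}

In the kinetic case, we call a vector field \emph{admissible} if it is Hamiltonian, and a smooth diffeomorphism \emph{admissible} if it is symplectic. In the overdamped case all are admissible.

\subsection{Regularity of probability laws}
We use three classical results.

\smallskip
(H1) \cite{Ho,Ko} Suppose that the smooth fields $X_0,\dots,X_r$ and their brackets span at each point of a closed ball $\bar B_{2a}$. Then solutions of $(X_0+\sum_{i\ge1}X_i^2)u=0$ satisfy $\|u\|_{C^k(B_a)}\le C\|u\|_{L^1(B_{2a})}$. The constant is uniform over families of fields that are bounded in $C^\infty$ and span uniformly with brackets of bounded length.

(H2) \cite{IK} A non-explosive diffusion with smooth coefficients that satisfies the parabolic H\"ormander condition has a transition density which is jointly smooth in the initial and final points.

(H3) \cite{MSH} Under Assumption \ref{A1}, the law of $X(t)$ started at $x$ is within $C(1+|x|^2)e^{-ct}$ of the Gibbs measure in total variation.

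\section{The Langevin equation and its discretization}\label{S3}

We group the steps into blocks of $N_h=\lceil1/h\rceil$ steps, of duration $\tau=hN_h\in[1,2)$. Let $g_1,g_2,\dots$ be the corresponding i.i.d.\ random maps of $\R^d$. For integers $s\le t$ put $f_{s,t}=g_t\circ\dots\circ g_{s+1}$ and $f_t=f_{0,t}$. Let $\varphi_t$ be the stochastic flow of the equation.

\subsection{Exponential integrability}

\begin{lem}\label{basic}
There are $\Lambda\ge1$, $\theta\in(0,1)$ and a smooth Lipschitz function $\ell(x)\ge|x|$ such that the following hold for small $h$.
\begin{enumerate}
\item[(i)] $f_t$ is a diffeomorphism. The first and second derivatives of $f_t^{\pm1}$ are bounded by $e^{\Lambda t}$, and those of order $k\geq1$ by $C(k,t)$.
\item[(ii)] $\ell(f_tx)\le\theta^t\ell(x)+Z_t$ for all $x$. Here $Z_t\ge0$ depends only on the noise in $f_t$, and $\sup_{t,h}\E e^{aZ_t}<\infty$ for every $a$.
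\item[(iii)] For fixed $t$, the noises can be coupled so that $f_t^{\pm1}-\varphi_{t\tau}^{\pm1}$ and $f_t^{\pm1}-\varphi_t^{\pm1}$ tend to zero in probability in $C^\infty_{loc}$ as $h\to0$. The map $f_t\circ\varphi_{t\tau}^{-1}$ is admissible.
\end{enumerate}
Statements {\rm(i)} and {\rm(ii)} hold for $\varphi_t$ with $t\in[0,\infty)$. They also hold for fewer than $N_h$ steps of the scheme, with $t=1$ and $\theta$ replaced by $1$.
\end{lem}

\begin{proof}
The noise is additive, so (i) follows from Gronwall's lemma.

For (ii), take $U=1+|q|^2$ in the overdamped case. In the kinetic case take
\[
U=C+\tfrac12|p|^2+F(q)+\epsilon\, q\cdot p+\tfrac12\epsilon\gamma|q|^2
\]
with $\epsilon$ small. Then $U\asymp1+|x|^2$, $\nabla^2U$ is bounded and $bU\le-cU+C$. Hence $U\circ\Psi_h\le(1-ch)U+Ch$ for small $h$. Let $\ell$ be a large multiple of $\sqrt U$, and let $S_k=\sqrt h\sigma_h(\xi_1+\dots+\xi_k)$. Gronwall's lemma gives $|X_k-\Psi_h^k(X_0)|\le C\max_{j\le k}|S_j|$ for $k\le N_h$, and this maximum is uniformly sub-Gaussian. This proves (ii) for $t=1$. Iteration and Jensen's inequality give the general case. The flow $\varphi_t$ is treated in the same way.

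For (iii), the theorems of Donsker and Skorokhod give a coupling in which $S_{\lfloor\cdot/h\rfloor}\to\sigma W$ locally uniformly. The sequence $X_k-S_k$ is a consistent one-step approximation of $y'=b(y+\sigma W)$, and the same holds for its derivatives in the initial point. Convergence of the inverses follows from (i). In the kinetic case both $f_t$ and $\varphi_{t\tau}$ multiply $\omega$ by $e^{-\gamma t\tau}$.
\end{proof}

We call a constant \emph{absolute} if it depends only on $d$ and $\Lambda$. With $c_0=(1-\theta)/(1+\theta)$, statement (ii) gives
\begin{equation}\label{tail}
\ell(f_1x)-\ell(x)\le2Z_1-c_0\big(\ell(x)+\ell(f_1x)\big),
\end{equation}
and likewise for $\varphi_1$.

\subsection{Probability density function of the exact solution}
Densities evolve under the operators
\[
\cL_tu=\E\big[|\det Df_t^{-1}|\,u\circ f_t^{-1}\big],\qquad
\bar\cL_tu=\E\big[|\det D\varphi_t^{-1}|\,u\circ\varphi_t^{-1}\big].
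\]
Put $\|u\|_k=\sup_xe^{\ell(x)}\sum_{|\alpha|\le k}|\partial^\alpha u(x)|$.

\begin{lem}\label{exact}
For $k\ge0$ and $t\ge0$ we have $\|\bar\cL_tu-\pi\int u\|_k\le C_ke^{-ct}\|u\|_k$. The same holds with the weight $e^{2\ell}$.
\end{lem}

\begin{proof}
By Lemma \ref{basic}, $\bar\cL_t$ is bounded uniformly for $t\le1$. By \eqref{tail}, the region $\{\ell>R\}$ contributes at most $Ce^{-c_0R}\|u\|_k$ to $\|\bar\cL_1u\|_k$. On $\{\ell\le R\}$ apply (H1) to the Fokker--Planck equation. For large $R$ this gives
\[
\|\bar\cL_1u\|_k\le\tfrac12\|u\|_k+C\|u\|_{L^1}.
\]
Iterate this inequality, starting from $u-\pi\int u$, and use (H3).
\end{proof}

\subsection{The strongest contraction rate}
Let $\lambda=\lim t^{-1}\log\|D\varphi_t(x)^{-1}\|$. By ergodicity this limit exists and is constant for almost every $x$ and almost every noise path. Comparison with the determinant gives
\[
\Lambda\ge\lambda\ge-\frac1d\int\pi\operatorname{div}b>0 .
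\]
Indeed, the lower bound equals $\gamma/2$ for \eqref{kin} and $d^{-1}\int|\nabla F|^2\pi$ for \eqref{over}.

Given $\eta>0$, an integer $t$ and the noise, call $y$ \emph{regular} if the matrices $M_{s,s'}=Df_{s,s'}(f_sy)^{-1}$ satisfy
\[
\|M_{s,s'}\|\le e^{\lambda(s'-s)+\eta t}\quad(0\le s\le s'\le t),\qquad\|M_{0,t}\|\ge e^{(\lambda-\eta)t}.
\]

\begin{lem}\label{ldp}
For each $\eta>0$ there are $\kappa_1,C>0$ such that, for small $h$ and $\ell(y)\le3t$, the point $y$ is regular with probability at least $1-Ce^{-\kappa_1t}$.
\end{lem}

\begin{proof}
For a unit vector $\zeta$ put
\[
\mathcal D_T(x,\zeta)=\big|\log|D\varphi_T(x)^{-\top}\zeta|-\lambda T\big|+\big|\log\|D\varphi_T(x)^{-1}\|-\lambda T\big|\le4\Lambda T .
\]
By Oseledets' theorem, $T^{-1}\E\mathcal D_T\to0$ for Lebesgue almost every $(x,\zeta)$. By Assumption \ref{A3}, (H2) applies to the process $(\varphi_tx,D\varphi_t(x)^{-\top}\zeta)$ on $\R^d\times(\R^d\setminus0)$. Its laws at time one, for starting points in a compact set, therefore form a compact subset of $L^1$. The Markov property shows that $T^{-1}\E\mathcal D_T\to0$ locally uniformly.

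Given $R$, choose $T$ and then $h$ so that the analogue of $\mathcal D_T$ for $f_T$ has mean at most $\eta T/4$ whenever $\ell(x)\le R+1$. Let $\mathcal D^{(i)}$ be its value on the $i$th interval of length $T$, along the orbit of $(y,\zeta)$ with the covector normalized. Submultiplicativity of norms gives the upper bounds in the definition of regularity, and the covector gives the lower bound. Thus $y$ is regular if $\sum_{i<t/T}\mathcal D^{(i)}\le\frac34\eta t$ and $t$ is large.

By Lemma \ref{basic}(ii), $\ell(f_{iT}y)\le3t\theta^{i}+\sum_{j\le i}\theta^{i-j}Z^{(j)}$. The $Z^{(j)}$ are i.i.d., with exponential moments bounded independently of $T$. Hence, outside an event of probability $Ce^{-t/T}$, at most $C\log t+Ct/(TR)$ intervals start in $\{\ell>R+1\}$. If $R$ was chosen large, the conditional means of the $\mathcal D^{(i)}$ then add up to at most $\eta t/2$ for large $t$. Azuma's inequality finishes the proof.
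\end{proof}

\begin{lem}\label{dist}
Let $t$ be large, $y$ regular, $\rho=e^{-(\lambda+6\eta)t}$ and $\mathcal B=B(f_ty,3\sqrt d\rho)$. Then $f_t^{-1}\mathcal B$ has diameter at most one, and $|\det Df_t^{-1}|$ is constant on $\mathcal B$ up to a factor $C$. Moreover, for every ball $B'$ of radius $\varsigma$,
\[
|f_t^{-1}\mathcal B\cap B'|\le C\varsigma e^{7\eta t}\,|f_t^{-1}\mathcal B| .
\]
\end{lem}

\begin{proof}
Put $K=e^{\eta t}$ and $y_s=f_sy$. For $x\in\mathcal B$ let $y_s'=f_{s,t}^{-1}x$, and define $M'_{s,s'}$ along this orbit. We show by downward induction on $s$ that $\|M'_{s,t}\|\le2Ke^{\lambda(t-s)}$ on $\mathcal B$. If this holds for all $j>s$, then $|y'_j-y_j|\le CK\rho e^{\lambda(t-j)}$ for these $j$. The identity
\[
M'_{s,t}-M_{s,t}=\sum_{j=s+1}^tM_{s,j-1}(M'_{j-1,j}-M_{j-1,j})M'_{j,t}
\]
gives $\|M'_{s,t}-M_{s,t}\|\le CK^3\rho e^{\lambda t}e^{\lambda(t-s)}=CK^{-3}e^{\lambda(t-s)}$. This closes the induction.

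It follows that $\sum_j|y'_j-y_j|\le CK^{-5}$, which proves the first two claims. It also follows that $\|M'_{0,t}-M_{0,t}\|\le\frac12\|M_{0,t}\|$. So on each chord of $\mathcal B$ parallel to the top singular direction of $M_{0,t}$, the map $f_t^{-1}$ expands distances by at least $\frac12e^{(\lambda-\eta)t}$. The part of the chord that is mapped into $B'$ has length at most $4\varsigma e^{7\eta t}\rho$. Fubini's theorem gives the last claim.
\end{proof}

\section{The $n$-point motion of the scheme}\label{S4}

Write $z=(z_1,\dots,z_n)$ with $z_i=(x_i,v_i)\in\R^d\times\R^d$. A diffeomorphism acts by $\psi z_i=(\psi x_i,D\psi(x_i)v_i)$. A vector field on $\R^d$ therefore induces a vector field on $\R^{2dn}$, whose value at $z$ depends only on its $1$-jets at the $x_i$.

\begin{pro}\label{npoint}
There is an absolute constant $C_1$, and for each $D\ge1$ a constant $L(D)$, with the following property. For each $n$ there are $C$ and $M_n$, depending on $n$ and $D$, such that
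\[
\PP\Big(\max_i|f_tz_i-z_i'|<e^{-Dt}\Big)\le C\varsigma^{-M_n}\exp\big((C_1n+L(D)-2dnD)t\big).
\]
This holds for all $h\le h(n,D)$, all $t\ge1$, all $\varsigma\in(0,1]$, and all $z,z'$ such that
\[
\min_{i\ne j}|x_i-x_j|\ge\varsigma,\quad\ell(x_i)\le2t,\quad\max_{i,j}|x_i'-x_j'|\le e^{-\lambda t},\quad e^{-2\Lambda t}\le|v_i|,|v_i'|\le e^{2\Lambda t}.
\]
\end{pro}

The point is that $L(D)$ does not depend on $n$. In this section the constants $C$ may depend on $n$ and $D$.

\subsection{A norm adapted to collisions}
Let $k_0=3nd$, and fix an integer $k>\max(k_0,D/\lambda+2)$. Let $\cN_r$ be the set of admissible diffeomorphisms with $\|\psi-\id\|_{C^k(\R^d)}<r$. Fix $r$ small. In particular we require $\cN_r\cN_r\subset\cN_{3r}$, $\cN_{r/2}^{-1}\subset\cN_r$ and $3r\operatorname{Lip}\ell\le1$. Put $\ell_*(z)=\max_i\ell(x_i)$ and $\Omega=e^{-\ell_*}$. For lower semicontinuous $w\ge0$ on $\R^{2dn}$ define
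\[
S_rw(z)=\sup_{\psi\in\cN_r}w(\psi z),\qquad|w|_\Omega=\int\Omega w,\qquad\tn w=\int\Omega\,S_rw .
\]

We need an interpolation operator that stays bounded when points collide. For a function $u$ on $\R^d$, let $I_xu$ be its tensor product Hermite interpolant. The $3n$ nodes in each variable are the corresponding coordinates of $x_1,\dots,x_n$, each listed three times. Then $I_xu$ has the same $2$-jet as $u$ at each $x_i$, and it depends only on a finite jet of $u$ on a finite set. The operator $I_x$ fixes the polynomials of degree less than $3n$ in each variable. By the Hermite--Genocchi formula, $I_xu$ is smooth in $x$, and it is controlled by the $C^{k_0}$ norm of $u$ on any box containing the points.

We apply $I_x$ to admissible fields, componentwise in the overdamped case and through the Hamiltonian in the kinetic case. It is a projection onto a finite-dimensional space $\mathcal P$ of admissible polynomial fields, and it preserves $1$-jets at the $x_i$. Assumption \ref{A3} gives
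\begin{equation}\label{span}
I_x\mathfrak g=\mathcal P\qquad\text{for every }x\in(\R^d)^n,\text{ collisions included.}
\end{equation}

For a field $Y$ that is small on a given box, define the midpoint map $\psi_Y$ there by
\[
\psi_Y(y)-y=Y\big((y+\psi_Y(y))/2\big).
\]
Every map $\psi$ near the identity has this form, with $Y=(\psi-\id)\circ((\id+\psi)/2)^{-1}$. The matrices $D\psi_Y$ and $DY$ are related by the Cayley transform, so $\psi_Y$ is admissible exactly when $Y$ is.

\begin{lem}\label{geo}
\begin{enumerate}
\item[(a)] For all $R,a>0$ there is $r'>0$ such that $\cN_{r'}z\subset\{\psi_Yz:Y\in\mathcal P,\ |Y|\le a\}$ whenever $\ell_*(z)\le R$.
\item[(b)] There is $R_0$, and for each $r'>0$ there is $r''>0$, with the following property. If $\psi$ is admissible and $r''$-close to the identity in $C^{k_0}(\bigcup_iB(x_i,R_0))$, then $\psi z\in\cN_{r'}z$.
\item[(c)] For $r'\in(0,r]$ and every interval $I$,
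\[
\int_{\ell_*\in I}\Omega\,S_{3r}w\le C(r')\int_{\operatorname{dist}(\ell_*,I)\le1}\Omega\,S_{r'}w .
\]
\item[(d)] If $g=f_s$ or $g=\varphi_s$ with $s\le T$, then for all $R\ge0$,
\[
\int_{\ell_*\ge R}\Omega\,S_r(w\circ g)\le C(T)\,e^{Z_s-(1-\theta^s)R}\,\tn w .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $\psi=\psi_X$, and let $Y$ interpolate $X$ at the midpoints $(x_i+\psi x_i)/2$. Then $\psi_Yz=\psi z$ and $|Y|\le C(R)r'$.

(b) Cover the $x_i$ by cubes with sides between $1$ and $C(n)$ whose fivefold dilates are disjoint. Such cubes are obtained from unit cubes by repeated merging. Apply the construction of (a) in each cube. Cut off the resulting field, or its Hamiltonian, between the threefold and the fivefold dilate. The sum of these fields is small in $C^k(\R^d)$, and its midpoint map sends $z$ to $\psi z$.

(c) Fix a unit cube in $(\R^d)^n$, and let $\mathcal O$ be the $(R_0+2)$-neighbourhood of its $n$ factors. Since $k>k_0$, the set $\cN_{3r}$ is totally bounded in $C^{k_0}(\mathcal O)$, uniformly in the cube. Take a fine net $\psi_1,\dots,\psi_N\in\cN_{3r}$, with $N\le C(r')$. Applying (b) to $\psi\psi_j^{-1}$ gives
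\[
S_{3r}w(z)\le\sum_{j\le N}S_{r'}w(\psi_jz)
\]
for all $z$ over the cube. Integrate, change variables and sum over the cubes. Their images have bounded overlap.

(d) Conjugation by $g$ preserves admissibility. By Lemma \ref{basic}(i) there is $r'=r'(T)$ with $g\cN_{r'}g^{-1}\subset\cN_r$. Hence $S_{r'}(w\circ g)\le(S_rw)\circ g$. Now use (c) and the inequality $\Omega(z)\le e^{Z_s-(1-\theta^s)\ell_*(z)}\Omega(gz)$, and change variables.
\end{proof}

\subsection{Estimate for the exact flow}
Let $P_sw=\E\,w\circ\varphi_s$. The Jacobian of the action of $\varphi_s^{-1}$ on $\R^{2dn}$ is at most $e^{2dn\Lambda s}$. Therefore
\begin{equation}\label{L1}
|P_sw|_\Omega\le Ce^{2dn\Lambda s}|w|_\Omega .
\end{equation}

\begin{lem}\label{hypo}
For all $s\ge0$ we have $\tn{P_sw}\le Ce^{2dn\Lambda s}\tn w$.
\end{lem}

\begin{proof}
\textit{Step 1.} Let $\chi_s$ be the flow of $b$, and fix $R$. We claim that there are $a,C>0$ such that, for $\ell_*(z)\le R+1$,
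\begin{equation}\label{local}
\sup_{|Y|\le a}P_1w(\psi_Yz)\le C\int_{|(s,Y)|\le2a}P_{1+s}w(\chi_{-s}\psi_Yz)\ud s\ud Y .
\end{equation}
By monotone convergence we may assume that $w\in C_c^\infty$. Let
\[
\Gamma(s,Y)=(1+s,\chi_{-s}\psi_Yz),\qquad(s,Y)\in\R\times\mathcal P,
\]
and let $u$ be the pullback of $(t,z)\mapsto P_tw(z)$ by $\Gamma$.

For $Y'\in\mathcal P$, the derivative of $\psi_Y$ in the direction $Y'$ has the form $X_{Y,Y'}\circ\psi_Y$. Here $X_{Y,Y'}$ is admissible on a large box, and $X_{0,Y'}=Y'$. The linear map $B_{Y,x}:Y'\mapsto I_{\psi_Yx}X_{Y,Y'}$ of $\mathcal P$ is the identity at $Y=0$, so it is invertible for small $Y$. For an admissible field $X$, define a field on $\R\times\mathcal P$, tangent to $\mathcal P$, by
\[
\hat X(s,Y)=B_{Y,x}^{-1}\,I_{\psi_Yx}\big((\chi_s)_*X\big).
\]
Interpolation preserves $1$-jets, so $\hat X$ is $\Gamma$-related to the field induced by $X$. Also $\partial_s$ is $\Gamma$-related to $\partial_t-b$. The field $\hat X$ is smooth in $(s,Y,x)$ and does not depend on the $v_i$.

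By \eqref{span} and compactness, there are finitely many iterated brackets $X_j\in\mathfrak g$ of $b,\sigma_1,\dots,\sigma_m$ such that the $\hat X_j$ span $\mathcal P$ uniformly for small $(s,Y)$ and $\ell_*\le R+1$. Let $X_j'$ be the same bracket formed from $-\partial_s,\hat\sigma_1,\dots,\hat\sigma_m$. Both $X_j'$ and $\hat X_j$ are $\Gamma$-related to $X_j$. So $N_j=\hat X_j-X_j'$ annihilates $u$, and the Kolmogorov equation gives
\[
\Big(-\partial_s+\tfrac12\sum_i\hat\sigma_i^2+\sum_jN_j^2\Big)u=0 .
\]
Since $\hat X_j=X_j'+N_j$, this operator satisfies H\"ormander's condition uniformly in $z$. Thus (H1) gives \eqref{local}.

\textit{Step 2.} By Lemma \ref{geo}(d), we can choose $R$ so that $\{\ell_*\ge R\}$ contributes at most $\frac12\tn w$ to $\tn{P_1w}$. On the complement, apply Lemma \ref{geo}(c), then Lemma \ref{geo}(a), and then \eqref{local}. Integrating in $z$, changing variables and using \eqref{L1}, we obtain
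\[
\tn{P_1w}\le\tfrac12\tn w+C|w|_\Omega .
\]
Iteration and \eqref{L1} prove the lemma for integer $s$. Lemma \ref{geo}(d) with $R=0$ handles the fractional part.
\end{proof}

\subsection{Proof of Proposition \ref{npoint}}
\textit{Step 1.} Put $Q_tw=\E\,w\circ f_t$. We show that for small $h$,
\begin{equation}\label{Qt}
\tn{Q_tw}\le Ce^{5dn\Lambda t}\tn w\qquad\text{for all }t .
\end{equation}
Lemma \ref{geo}(c) gives $\tn{S_rw}\le C\tn w$. So by Lemma \ref{hypo} and $\tau<2$, we can fix an integer $T$ with
\[
\tn{P_{T\tau}S_rw}\le(e^{5dn\Lambda T}-1)\tn w .
\]
By Lemma \ref{geo}(d), fix $R$ so that $\{\ell_*\ge R\}$ contributes at most $\frac12\tn w$ to $\tn{Q_Tw}$.

By Lemmas \ref{basic}(iii) and \ref{geo}(b), there is an event $\mathcal A$, with $\PP(\mathcal A)\to1$ as $h\to0$, on which $f_Tz\in\cN_r\varphi_{T\tau}z$ for all $z$ with $\ell_*(z)\le R+1$. Therefore
\[
S_r\big(\E[1_{\mathcal A}\,w\circ f_T]\big)\le S_rP_{T\tau}S_rw\qquad\text{on }\{\ell_*\le R\}.
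\]
By Lemma \ref{geo}(d), the complement of $\mathcal A$ contributes at most $C(T)\E[e^{Z_T}1_{\mathcal A^c}]\tn w$. This is at most $\frac12\tn w$ for small $h$. Hence $\tn{Q_Tw}\le e^{5dn\Lambda T}\tn w$ for every $w$, and \eqref{Qt} follows by iteration and Lemma \ref{geo}(d).

\textit{Step 2.} Suppose that $|x_i''-x_i|\le c\varsigma^{k+1}$ and $|v_i''-v_i|\le c\varsigma^{k+1}|v_i|$ for all $i$. Each $z_i$ is sent to $z_i''$ by an admissible affine map that is $O(c\varsigma^{k+1})$-close to the identity near $x_i$. Cut off the corresponding fields at scale $\varsigma$. For small $c$ this shows that $z''\in\cN_{r/2}z$, and so $z\in\cN_rz''$. Integrating over $z''$ gives, for every $w$,
\begin{equation}\label{point}
w(z)\le C\varsigma^{-2dn(k+1)}e^{(2dn\Lambda+2)t}\,\tn w .
\end{equation}

\textit{Step 3.} Let $w$ be the indicator of $\{z'':\max_i|z_i''-z_i'|<e^{-Dt}\}$. Then $S_rw$ vanishes outside the $Ce^{(2\Lambda-D)t}$-neighbourhood of the set $\cN_r^{-1}z'$.

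Let $J=\lceil D/\lambda\rceil$. On $B(x_1',e^{-\lambda t})$, each element of $\cN_r^{-1}$ is within $Ce^{-Dt}$ in $C^1$ of its Taylor polynomial of degree $J$. Round the coefficients to multiples of $e^{-Dt}$. This shows that $\cN_r^{-1}z'$ is covered by $Ce^{L(D)t}$ balls of radius $Ce^{(2\Lambda-D)t}$, where $L(D)=Dd\binom{J+d}{d}$. Therefore
\[
\tn w\le C\exp\big(L(D)t+2dn(2\Lambda-D)t\big).
\]
Apply \eqref{point} to $Q_tw$ and use \eqref{Qt}. This proves the proposition with $C_1=11d\Lambda+2$. \qed

\section{Smoothing by the scheme}\label{S5}

We treat two directions of time at once. The forward direction will give uniqueness of the invariant measure. The backward direction will give bounds in the supremum norm. Let
\[
(G_t,J_t,V)=(f_t,\,1,\,e^{\ell})\qquad\text{or}\qquad(G_t,J_t,V)=(f_t^{-1},\,|\det Df_t^{-1}|,\,e^{-\ell}).
\]
In both cases $V(G_tx)/V(x)\le e^{Z_t}$.

The formula $R_t\delta_x=\E[J_t(x)\delta_{G_tx}]$ defines a semigroup on measures. We use the norm $\|\nu\|=\int V\ud|\nu|$ and the associated operator norm. Let $\bar R_t$ be defined in the same way from $\varphi_t$. In the backward case the adjoint of $R_t$ is $\cL_t$, and $\|R_t\|$ is the operator norm of $\cL_t$ for $\|\cdot\|_0$.

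For $z=(x,v)\in\R^{2d}$ define a measure on $\R^{2d}$ by
\[
\hat\mu_{t,z}(E)=\E\Big[J_t(x)\frac{V(G_tx)}{V(x)}1_E(G_tz)\Big].
\]
These kernels form a semigroup. The first marginal of $\hat\mu_{t,z}$ is $\mu_{t,x}=V\,R_t\delta_x/V(x)$, which has mass at most $\|R_t\|$.

Fix an even smooth probability density supported in the unit ball. For $a\ge0$, let $K_a$ be convolution with its rescaling to radius $e^{-a}$. Put $\Lambda'=(d+2)\Lambda$.

\begin{lem}\label{op}
\begin{enumerate}
\item[(i)] For $t\ge1$, $\mu_{t,x}(\ell>R)\le C\|R_{t-1}\|e^{-c_0R}$ and $\mu_{t,x}(\R^d)\le C\|R_{t-1}\|e^{-c_0\ell(x)}$.
\item[(ii)] $\|(I-K_a)R_tK_{a'}\|+\|K_{a'}R_t(I-K_a)\|\le Ce^{a'-a+\Lambda't}$.
\item[(iii)] For fixed $a$ and $t$, as $h\to0$,
\[
\|K_a(R_t-\bar R_t)\|\to0,\qquad\|(R_t-\bar R_t)K_a\|\to0,\qquad\|R_t\|\to\|\bar R_t\|.
\]
Also $\|(I-K_a)\bar R_1\|\to0$ as $a\to\infty$.
\end{enumerate}
\end{lem}

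\begin{proof}
For (i), apply \eqref{tail} to the last or to the first block.

For (ii), note that $R_t$ multiplies weighted $W^{1,1}$ norms by at most $Ce^{\Lambda't}$, and that its adjoint does the same to weighted $C^1$ norms. The operator $K_{a'}$ gains one derivative at the cost $Ce^{a'}$. The operator $I-K_a$ gains $Ce^{-a}$ at the cost of one derivative.

For (iii), use (i) to restrict both endpoints to a compact set. Then apply Lemma \ref{basic}(iii) for the first three limits, and (H2) for the last.
\end{proof}

Fix $M$ larger than the supremum over $t$ and $h$ of the forward norms $\|R_t\|$, which is finite, and such that
\begin{equation}\label{M}
M\ge4\Big(1+\sup_t\|\bar\cL_te^{-\ell}\|_0+\sup_a\|K_a\pi\|_0\int e^{-\ell}\Big).
\end{equation}
Let $t_*=\sup\{t:\max_{s\le t}\|R_s\|\le M\}$. In the forward case $t_*=\infty$. We prove the same for the backward case in Section \ref{S6}. The constants below may depend on $M$, but not on $t_*$.

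\subsection{Almost full dimension}
Put $B=3\Lambda+2$. For a parameter $\vartheta>0$, we measure concentration at a coarse scale by
\[
\beta(t)=\sup\big\{\mu_{t,x}(H):\ x\in\R^d,\ H\text{ a union of }e^{-Bt}\text{-cubes},\ |H|\le e^{-\vartheta t}\big\}.
\]

\begin{pro}\label{dim}
There is an absolute constant $C_2$ with the following property. For each $D\ge5\Lambda$ there are $\vartheta,\kappa,C>0$ such that
\[
\hat\mu_{2t,(x,v)}(E)\le C\big(\beta(t)+e^{-\kappa t}\big).
\]
This holds for small $h$, for $2t\le t_*$, for all $x$ and $|v|=1$, and for every union $E\subset\R^{2d}$ of $e^{-Dt}$-cubes with $|E|\le e^{-C_2t}$.
\end{pro}

\begin{proof}
We use Proposition \ref{npoint} with $D'=D-4\Lambda$. Choose in turn
\[
n\ge L(D')+5,\qquad\eta=\frac1{10(M_n+1)},\qquad\vartheta=\min(\eta/2,\kappa_1/4),
\]
where $\kappa_1$ comes from Lemma \ref{ldp}. Put $\varsigma=e^{-10\eta t}$ and $\rho=e^{-(\lambda+6\eta)t}$. We may assume that $t$ is large. By Lemma \ref{op}(i), we may also assume that $\ell\le2t$ on $E$.

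\textit{Step 1: reduction.} Call an $e^{-Bt}$-cube $\mathcal Q$ light if $\mu_{t,x}(\mathcal Q)\le Me^{\vartheta t}|\mathcal Q|$. The other cubes have total volume at most $e^{-\vartheta t}$. Let $\nu$ be the restriction of $\hat\mu_{t,(x,v)}$ to base points that lie in light cubes and satisfy $\ell\le t$. The mass removed is at most $\beta(t)+Ce^{-c_0t}$.

Let $f$ be an independent copy of $f_t$, with associated $G,J,Z$. Define the \emph{source} of $z=(y,u)$ to be $y$ in the forward case and $f^{-1}y$ in the backward case. Let $m_f$ be the image of $1_E(Gz)J(y)\nu(\mathrm dz)$ under the source map. By the semigroup property it suffices to prove
\begin{equation}\label{goal}
\E\big[e^Zm_f(\R^d)\big]\le Ce^{-\kappa t}.
\end{equation}

The measure $m_f$ is supported in $\{\ell\le2t\}$. Let $S^+$ denote the neighbourhood of a set $S$ of radius $r_0=\sqrt d\,e^{(\Lambda-B)t}$. Then
\begin{equation}\label{coarse}
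m_f(S)\le Ce^{\vartheta t}|S^+| .
\end{equation}
In the forward case this is immediate. In the backward case, $|\nabla\log J|\le Ce^{2\Lambda t}$, so a light cube $\mathcal Q$ carries $J\nu$-mass at most $Ce^{\vartheta t}|f^{-1}\mathcal Q|$. Since $f^{-1}\mathcal Q$ has diameter at most $r_0$, \eqref{coarse} follows. Note that $e^{\Lambda t}r_0\le\rho$ and $r_0\le\varsigma$.

\textit{Step 2: cells.} A \emph{cell} is the preimage under $f$ of a $\rho$-cube. Call it regular if this cube, or an adjacent one, contains the image of a regular point of $\{\ell\le3t\}$.

Let $S$ be the union of the other cells, intersected with $\{\ell\le2t\}$. Then $S^+$ consists of irregular points of $\{\ell\le3t\}$. By \eqref{coarse}, Lemma \ref{ldp} and the Cauchy--Schwarz inequality, $S$ contributes at most $Ct^de^{(\vartheta-\kappa_1/2)t}$ to \eqref{goal}.

Call a regular cell $\cC$ dense if $m_f(\cC)\ge e^{-\eta t}|\cC|$. By Lemma \ref{dist} the regular cells have total volume at most $Ct^d$. So those that are not dense contribute at most $Ct^de^{-\eta t}$. Since $m_f(\R^d)\le Ct^de^{\vartheta t}$ always, it remains to show that
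\begin{equation}\label{dense}
\PP(\text{there is a dense cell})\le Ce^{-4t}.
\end{equation}

\textit{Step 3: many separated tuples.} Let $\cC$ be dense. The set $f(\cC^+)$ lies in a ball $\mathcal B$ as in Lemma \ref{dist}, and $|f^{-1}\mathcal B|\le C|\cC|$. That lemma and \eqref{coarse} give, for every $y$,
\[
m_f(\cC\cap B(y,\varsigma))\le C\varsigma e^{(\vartheta+7\eta)t}|\cC|\le Ce^{-\eta t}m_f(\cC)\le\frac{m_f(\cC)}{2n}.
\]
Hence the $\varsigma$-separated $n$-tuples in $\cC$ have $m_f^{\otimes n}$-measure at least $(m_f(\cC)/2)^n$.

Let $\Sigma_f$ be the set of tuples $(z_1,\dots,z_n)$ such that
\begin{itemize}
\item $Gz_i\in E$ for all $i$;
\item the sources are $\varsigma$-separated;
\item the images of the sources under $f$ have diameter at most $e^{-\lambda t}$.
\end{itemize}
We have $|\cC|\ge\rho^de^{-d\Lambda t}$ and $J\le e^{d\Lambda t}$. So the existence of a dense cell implies $\nu^{\otimes n}(\Sigma_f)\ge e^{-C_3nt}$, with $C_3$ absolute.

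\textit{Step 4: each tuple is unlikely.} Fix a tuple $z$ in the support of $\nu^{\otimes n}$. If $z\in\Sigma_f$, then $Gz$ lies in one of $(|E|e^{2dDt})^n$ product cubes. In each product cube that can occur, choose one value $z^\sharp$ of $Gz$ that does occur with $z\in\Sigma_f$.

When $Gz$ falls in that cube, we have $\max_i|fz_i-z_i^\sharp|<e^{-D't}$ in the forward case. In the backward case we have $\max_i|fz^\sharp_i-z_i|<e^{-D't}$, because the action of $f$ is $Ce^{3\Lambda t}$-Lipschitz on vectors of length at most $e^{2\Lambda t}$. In both cases the hypotheses of Proposition \ref{npoint} hold. Summing over the cubes and using $\varsigma^{-M_n}\le e^t$, we get
\[
\PP(z\in\Sigma_f)\le C|E|^n\exp\big((C_1+8d\Lambda)nt+(L(D')+1)t\big).
\]
Take $C_2=C_1+8d\Lambda+C_3+1$. Integration against $\nu^{\otimes n}$ and Markov's inequality give \eqref{dense}.
\end{proof}

\subsection{Decay of high frequencies}

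\begin{pro}\label{freq}
Let $A$ be a sufficiently large absolute constant, and take $\vartheta$ from Proposition \ref{dim} with $D=10A$. There are $\kappa,C>0$ such that, for small $h$, $4t\le t_*$ and $At/2\le a\le a'\le4At$,
\[
\|(K_{a'}-K_a)R_{4t}\|\le C\big(\beta(t)+e^{-\kappa t}\big).
\]
\end{pro}

\begin{proof}
By splitting $[a,a']$ into boundedly many intervals, we may assume that $a'\le4a/3$. Put
\[
\Delta=K_{a'}-K_a,\qquad\varepsilon=e^{-Dt},\qquad\beta'=\beta(t)+e^{-\kappa t}.
\]
Below, $C_4$ denotes absolute constants that do not depend on $A$.

Fix a coordinate vector $e$. Apply Proposition \ref{dim} to the union of the $\varepsilon$-cubes of mass greater than $Me^{C_2t}\varepsilon^{2d}$, and use Lemma \ref{op}(i). For each $x$ this writes $\hat\mu_{2t,(x,e)}$ as a measure $m_x$ plus a measure of mass at most $C\beta'$. Here $m_x$ is supported in $\{\ell\le t,\ |v|\le e^{2\Lambda t}\}$, and it gives mass at most $Me^{C_2t}\varepsilon^{2d}$ to each $\varepsilon$-cube.

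Let $N(x)=\|\Delta R_{2t}\delta_x\|/V(x)$. Then $N\le C$, and $N$ is Lipschitz with constant $Ce^{a'+C_4t}$. So it varies by at most $Ce^{-t}$ on an $\varepsilon$-cube. Since $\|\Delta R_{4t}\delta_x\|/V(x)\le\int N\ud\mu_{2t,x}$, the decomposition above gives, for any constant $C'$,
\begin{equation}\label{avg}
\|\Delta R_{4t}\|\le C(1+C')\beta'+Ce^{C_4t}\int_{\ell\le2t}(N-C'\beta')^+\ud x .
\end{equation}

We estimate $N$ on a segment $x+se$, $0\le s\le\varrho:=e^{-3a/4}$. Replace $G_{2t}(x+se)$ by $G_{2t}x+sDG_{2t}(x)e$, and $J_{2t}(x+se)$ by $J_{2t}(x)$. This changes $N$ by at most
\[
Ce^{C_4t}(\varrho+\varrho^2e^{a'})\le Ce^{C_4t-a/6}.
\]
Let $\tilde m(y,v)$ be the density obtained by averaging the measure $V(y)^{-1}m_x$ over $\varepsilon$-cubes. Then $\|\tilde m\|_{L^2}\le Ce^{C_4t}$. Put $u_s(y)=\int\tilde m(y-sv,v)\ud v$. The averaging costs at most $C\varepsilon e^{a'}$, and $\Delta u_s$ is supported in $\{\ell\le t+C\}$. So for a suitable $C'$,
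\[
N(x+se)\le C'\beta'+Ce^{C_4t-a/6}+Ce^{C_4t}\|\Delta u_s\|_{L^2}.
\]

We now use velocity averaging. The Fourier transform of $u_s$ is $\int(\mathcal F_y\tilde m)(\zeta,v)e^{-is\zeta\cdot v}\ud v$. Apply Plancherel's theorem in $s$, and the Cauchy--Schwarz inequality in the components of $v$ orthogonal to $\zeta$. This gives
\[
\int_\R\int|\zeta|\,|\hat u_s(\zeta)|^2\ud\zeta\ud s\le Ce^{2(d-1)\Lambda t}\|\tilde m\|_{L^2}^2 .
\]
The squared symbol of $\Delta$ is at most $Ce^{-a}|\zeta|$. Hence
\[
\frac1\varrho\int_0^\varrho\|\Delta u_s\|_{L^2}^2\ud s\le Ce^{C_4t-a/4}.
\]
Thus $(N-C'\beta')^+$ has mean at most $Ce^{C_4t-a/8}$ on every such segment. By Fubini's theorem, the last term of \eqref{avg} is at most $Ce^{C_4t-At/16}$. This is at most $Ce^{-t}$ if $A$ is large.
\end{proof}

\subsection{Induction on scales}
Fix $A\ge64\Lambda'$, a power of two, for which Proposition \ref{freq} holds. Put
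\[
s_j=2^j/A,\qquad\Delta_j=K_{2^{j+1}}-K_{2^j},\qquad\tilde\Delta_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1}.
\]
We only consider $j$ large enough for the $s_j$ that occur to be integers. Since $I-\tilde\Delta_j=K_{2^{j-1}}+(I-K_{2^{j+2}})$, Lemma \ref{op}(ii) gives
\begin{equation}\label{loc}
\|\Delta_jR_t(I-\tilde\Delta_j)\|+\|(I-\tilde\Delta_j)R_t\Delta_j\|\le Ce^{-s_j}\qquad(t\le16s_j).
\end{equation}

\begin{pro}\label{ind}
There are $j_0$ and $C$ such that, for small $h$ and all $j\ge j_0$ with $16s_j\le t_*$,
\[
\|\Delta_jR_{8s_j}\|+\|R_{16s_j}\Delta_j\|\le C2^{-j}.
\]
\end{pro}

\begin{proof}
For $8s_j\le t_*$ let $e_j=\|\Delta_jR_{8s_j}\|$, and write $t=s_j$. By \eqref{loc}, $\Delta_jR_{8t}$ differs from $(\Delta_jR_{4t})(\tilde\Delta_jR_{4t})$ by at most $Ce^{-t}$. Proposition \ref{freq} applies to both factors. Hence
\[
e_j\le C\beta(t)^2+Ce^{-\kappa t}.
\]

Next we bound $\beta(t)$ by earlier terms. Let $H$ be as in the definition of $\beta$. Choose $1_H\le u\le1$ with $\int u\le Ce^{-\vartheta t}$ and $\operatorname{Lip}u\le e^{Bt}$. Fix an integer $l\ge3$ with $A2^{-l}\le\vartheta/(2d)$, and write
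\[
R_t=K_{2^{j-l}}R_t+\sum_{i=j-l}^{j-3}\Delta_iR_t+(I-K_{2^{j-2}})R_t .
\]
Apply this to $\delta_x$ and test against $uV/V(x)$. The first term gives at most $Ce^{d2^{j-l}}\int u\le Ce^{-\vartheta t/2}$. The $i$th term gives at most $Me_i$, because $8s_i\le t$. The last term gives at most $Ce^{(B-A/4)t}\le Ce^{-t}$. After decreasing $\kappa$, we obtain
\[
e_j\le C_*\Big(\sum_{i=j-l}^{j-1}e_i\Big)^2+C_*e^{-\kappa s_j},
\]
where $C_*$, $\kappa$ and $l$ do not depend on $j$ or $h$.

Choose $\delta>0$ with $C_*4^{l+1}\delta\le\frac12$. Then choose $j_0$ so large that
\[
C_*e^{-\kappa s_j}\le\tfrac12\delta2^{j_0-j}\quad(j\ge j_0),\qquad M\|\Delta_i\bar R_1\|\le\tfrac12\delta\quad(i\ge j_0-l).
\]
The second condition can be met by Lemma \ref{op}(iii). By the same lemma, $e_i\le M\|\Delta_iR_1\|\le\delta$ for the finitely many $i\in[j_0-l,j_0)$ if $h$ is small. Induction now gives $e_j\le\delta2^{j_0-j}$.

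Finally, \eqref{loc} gives $\|R_{16s_j}\Delta_j\|\le C(e_{j-1}+e_j+e_{j+1})+Ce^{-s_j}$.
\end{proof}

\section{Convergence in probability density function}\label{S6}

\subsection{Stability}
Let $\cT_h$ be the operator that advances a density by one step of \eqref{scheme}, so that $\cL_t=\cT_h^{tN_h}$.

\begin{tho}\label{stab}
For small $h$, all $k\ge0$ and all $u\in C^1$ with $\|u\|_1<\infty$ and $\int u=0$,
\[
\|\cT_h^ku\|_0\le C(1+kh)^{-2}\|u\|_1 .
\]
\end{tho}

\begin{proof}
We work in the backward direction and take adjoints. By Proposition \ref{ind} there is $j_1$, independent of $h$, such that
\[
\sum_{j\ge j_1,\ 16s_j\le t_*}\|\Delta_j\cL_{16s_j}\|\le\tfrac1{16}.
\]
Put $K=K_{2^{j_1}}$. By Lemma \ref{exact} and Lemma \ref{op}(iii), we can choose $T$, and then $h$ small, so that for all $u$,
\[
\Big\|K\cL_Tu-K\pi\int u\Big\|_0\le\tfrac1{16}\|u\|_0 .
\]

Let $\|u\|_1<\infty$, with no condition on $\int u$, and put $u_t=\cL_tu$. Let $j(t)$ be the first index with $16s_j>t/2$. For $t\ge T_1$, where $T_1\ge2T$ is a large constant,
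\[
u_t=K\cL_Tu_{t-T}+\sum_{j_1\le j<j(t)}\Delta_j\cL_{16s_j}u_{t-16s_j}+(I-K_{2^{j(t)}})u_t .
\]
Since $2^{j(t)}>At/32\ge2\Lambda't$, the last term has norm at most $Ce^{-t}\|u\|_1$. Since $\int u_s=\int u$, we get for $T_1\le t\le t_*+1$
\begin{equation}\label{rec}
\|u_t\|_0\le\|K\pi\|_0\Big|\int u\Big|+\frac18\max_{t/2\le s<t}\|u_s\|_0+Ce^{-t}\|u\|_1 .
\end{equation}

First take $u=e^{-\ell}$, for which $\|u_t\|_0=\|R_t\|$. By Lemma \ref{op}(iii) and \eqref{M}, $t_*\ge T_1$ for small $h$. If $t_*$ were finite, \eqref{rec} would give
\[
\|R_{t_*+1}\|\le M/4+M/8+Ce^{-T_1}\le M,
\]
a contradiction. So $t_*=\infty$.

Now take $\int u=0$, and let $a_t=\max_{s\le t}(1+s)^2\|u_s\|_0$. Then \eqref{rec} gives $a_t\le\frac12a_t+C\|u\|_1$. This is the assertion for $k=tN_h$. The remaining steps are bounded operators, by the last statement of Lemma \ref{basic}.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
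\textit{Step 1: consistency.} Let $\|\cdot\|'$ be the norm $\|\cdot\|_5$ with weight $e^{2\ell}$. The function $\cT_hu$ is the average of the translates of $(\Psi_h)_*u$ by $\sqrt h\sigma_h\xi_1$. Taylor's formula, Assumption \ref{A2} and the symmetry of $\xi_1$ give
\[
\Big\|\cT_hu-u-h\big(-\operatorname{div}(bu)+\tfrac12\sigma\sigma^\top\!:\nabla^2u\big)\Big\|_1\le Ch^2\|u\|' .
\]
The stronger weight absorbs the polynomial factors in the remainder. The same estimate holds for $\bar\cL_hu$. Hence
\begin{equation}\label{cons}
\|(\cT_h-\bar\cL_h)u\|_1\le Ch^2\|u\|',\qquad\int(\cT_h-\bar\cL_h)u=0 .
\end{equation}

\textit{Step 2: the invariant density.} Since $\bar\cL_h\pi=\pi$, Theorem \ref{stab} and \eqref{cons} show that
\[
\pi_h:=\lim_{k\to\infty}\cT_h^k\pi=\pi+\sum_{k\ge0}\cT_h^k(\cT_h\pi-\pi)
\]
exists in the norm $\|\cdot\|_0$. So $\pi_h$ is a continuous invariant probability density, and
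\begin{equation}\label{err}
\|\pi_h-\pi\|_0\le Ch^{-1}\|\cT_h\pi-\pi\|_1\le Ch .
\end{equation}

\textit{Step 3: finite times.} Theorem \ref{stab} applied to $p_0-\pi$ shows that $\|p_k^h-\pi_h\|_0\to0$. By Lemma \ref{exact}, $\sup_t\|p_t\|'<\infty$. Therefore
\[
\|p_k^h-p_{kh}\|_0\le\sum_{i<k}\big\|\cT_h^{k-1-i}(\cT_h-\bar\cL_h)p_{ih}\big\|_0\le C(p_0)h^2\sum_{i\ge0}(1+ih)^{-2}\le C(p_0)h .
\]
Since $\ell(y)\ge|y|$, this proves the estimates of Theorem \ref{T2}.

\textit{Step 4: uniqueness.} Let $\mu$ be any invariant probability measure. Lemma \ref{basic}(ii) and truncation give $\int e^\ell\ud\mu<\infty$. In the forward direction $R_t\mu=\mu$, so Proposition \ref{ind} gives $\|\Delta_j\mu\|\le C2^{-j}\|\mu\|$. Hence
\[
\mu=K_{2^{j_0}}\mu+\sum_{j\ge j_0}\Delta_j\mu
\]
is absolutely continuous. Approximate its density in $L^1$ by probability densities $p_0\in C_c^\infty$. Since $\cT_h$ is an $L^1$ contraction and $\cT_h^kp_0\to\pi_h$ in $L^1$, the density of $\mu$ is $\pi_h$. \qed

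\begin{rem}
Estimate \eqref{err} converts higher consistency into higher order. Consider \eqref{verlet}, and let the coordinates of $\xi_1$ be independent, equal to $\pm\sqrt3$ with probability $1/6$ each and to $0$ otherwise. The moments up to order five are Gaussian, and the Verlet step has energy error $O(h^3)$. So $\|\cT_h\pi-\pi\|_1\le Ch^3$, and $\pi_h\to\pi$ uniformly with order two.
\end{rem}

\section{Examples}\label{S7}

We write $\hat F$ for the Fourier transform of the tempered distribution $F$.

\begin{pro}
Let $F$ be real analytic and satisfy Assumption \ref{A1}. Then Assumption \ref{A3} holds, for \eqref{over} and for \eqref{kin} with any $\gamma>0$, in each of the following cases.
\begin{enumerate}
\item[(a)] $m=1$ and $F$ is not a quadratic polynomial.
\item[(b)] The support of $\hat F$ has positive Lebesgue measure. This is so if $F$ is a quadratic polynomial plus a nonzero integrable function.
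\end{enumerate}
\end{pro}

\begin{proof}
Let $\bar{\mathfrak h}$ consist of the smooth functions, or fields, each of whose finite jets on a finite set is attained in $\mathfrak h$. We must show that $\bar{\mathfrak h}$ contains all polynomials.

In the overdamped case, $\bar{\mathfrak h}$ is a Lie algebra stable under $[b,\cdot]$, and it contains the constant fields and the $\nabla\partial_iF$. In the kinetic case, it is stable under Poisson brackets and under $u\mapsto bu$, and it contains $1$, $q_i$, $p_i$ and $\partial_iF$. In both cases it is stable under partial derivatives.

Define a space $\mathcal A$ of functions of $q$ as follows. In the kinetic case, $\mathcal A$ consists of the elements of $\bar{\mathfrak h}$ that do not depend on $p$. In the overdamped case, $\mathcal A=\bar{\mathfrak h}$ if $m=1$, and $\mathcal A=\{u:\nabla u\in\bar{\mathfrak h}\}$ if $m\ge2$. Then $\mathcal A$ is closed in the above sense, is stable under differentiation, and contains $\partial^\alpha F$ for $|\alpha|\ge2$.

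\textit{Step 1: it suffices to show that $\mathcal A=C^\infty$.} Assume this. In the overdamped case with $m\ge2$, $\bar{\mathfrak h}$ contains
\[
[\nabla u,\nabla w]+\nabla(\nabla u\cdot\nabla w)=2\nabla^2w\,\nabla u .
\]
With $w=q_i^2/2$, these fields span all polynomial fields. In the kinetic case, for $u=u(q)$,
\begin{equation}\label{b2}
b^2u+\gamma bu+\nabla F\cdot\nabla u=p^\top\nabla^2u\,p .
\end{equation}
So $p_i^2\in\bar{\mathfrak h}$. The bracket with $p_i^2$ is $2p_i\partial_{q_i}$ up to sign, so $\bar{\mathfrak h}$ contains all polynomials.

\textit{Step 2: case {\rm(b)}.} Suppose that $\mathcal A\ne C^\infty$. Consider any nonzero functional $u\mapsto\sum_jP_j(\partial)u(a_j)$ that vanishes on $\mathcal A$. Its symbol $S(\zeta)=\sum_jP_j(i\zeta)e^{ia_j\cdot\zeta}$ is a nonzero entire function. If $u\in\mathcal A$ is analytic and of polynomial growth, then $\sum_jP_j(\partial)u(a_j+\cdot)$ has zero Taylor series at the origin. Hence
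\begin{equation}\label{Su}
S\hat u=0 .
\end{equation}
In particular, $S$ vanishes on $\operatorname{supp}\hat F\setminus\{0\}$. This is impossible in case (b).

\textit{Step 3: case {\rm(a)}.} By Step 2, $\operatorname{supp}\hat F$ is discrete. It contains a pair $\pm\zeta_0\ne0$, since otherwise $F$ is a polynomial with bounded second derivative. Every symbol $S$ vanishes at $\pm\zeta_0$. So, after complexification, $e^{\pm i\zeta_0q}\in\mathcal A$. We show by induction that $u_k=q^ke^{i\zeta_0q}\in\mathcal A$ for all $k$. Then $S$ vanishes to infinite order at $\zeta_0$, a contradiction.

Let $u_k\in\mathcal A$. In the overdamped case, $w=F'u_k'-F''u_k$ belongs to $\mathcal A$. In the kinetic case, applying $b$ to the exponentials shows that $pe^{-i\zeta_0q}$ and $(i\zeta_0p^2-F')e^{i\zeta_0q}$ belong to $\bar{\mathfrak h}$. Their Poisson bracket is $\pm(3\zeta_0^2p^2+F''+i\zeta_0F')$. So $p^2\in\bar{\mathfrak h}$, and hence $p^2u_k''\in\bar{\mathfrak h}$. By \eqref{b2}, $w=F'u_k'$ belongs to $\mathcal A$.

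Convolve $F'$ with a Schwartz function whose Fourier transform equals one near $0$ and has small support. The result is a polynomial. It differs from $F'$ by a bounded function, because $F'$ is Lipschitz. By Assumption \ref{A1} it has degree exactly one. Hence in both cases $\hat w$ coincides near $\zeta_0$ with the Fourier transform of $P(q)e^{i\zeta_0q}$, where $P$ has degree exactly $k+1$. By \eqref{Su}, every symbol satisfies $S^{(j)}(\zeta_0)=0$ for $j\le k+1$. Thus $u_{k+1}\in\mathcal A$.
\end{proof}

\end{document}
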